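\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbf{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\bM}{\mathsf{M}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\bc}{\mathsf{c}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

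\begin{document}
\title{A trace formula for the local\\ Donaldson-Thomas theory of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Gromov-Witten/Donaldson-Thomas correspondence
for local curves, a theorem of Okounkov and Pandharipande. The basic operator
of the theory is shown to be determined by its traces, and the traces are found
by counting 3-dimensional partitions. The proof of the correspondence does not
use the quantum cohomology of the Hilbert scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $C$ be a nonsingular projective curve of genus $g$ over $\C$, let $N$ be the
total space of a rank 2 bundle on $C$, and let $S\subset N$ be the union of the
fibers over distinct points $p_1,\dots,p_r$. Curves in $N$ relative to $S$ can be
counted with stable maps or with ideal sheaves. Bryan and Pandharipande
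\cite{bp} carried out the first count. Okounkov and Pandharipande \cite{op}
carried out the second and proved that the two agree, as predicted in
\cite{mnop1,mnop2}.

We give a shorter proof of their theorem, in every genus and level, with
arbitrary relative conditions, and for the full scaling torus. The main problem
is to compute a single operator on Fock space. In \cite{op}, localization on
rubber moduli spaces is compared with localization on spaces of stable maps to
the Hilbert scheme of points, and the answer is imported from \cite{qchs}. Here,
we compute only the trace of the operator in each degree. The traces follow from
the hook length formula for 3-dimensional partitions with one leg.

\subsection{Definitions}

\subsubsection{Ideal sheaves}
As in \cite{op}, we fix a splitting $N=L_1\oplus L_2$, since every bundle deforms
to a split one. The degrees $(k_1,k_2)$ of the summands form the \emph{level}. The
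torus $T=(\C^*)^2$ scales the summands with weights $t_1,t_2$. We write
$$\hbar=t_1+t_2\,.$$

An \emph{expansion} of $C$ is obtained by inserting chains of rational curves,
called \emph{bubbles}, at the points $p_i$. The moduli space $I_n(N/S,d)$
parameterizes stable proper subschemes $Z$, of degree $d$ and with
$\chi(\cO_Z)=n$, of the pull-backs of $N$ to expansions. The subscheme must be
flat over the expansion at the nodes and at the relative points. The virtual
dimension is
$$d(2-2g+k_1+k_2)\,.$$
Restriction to the relative fibers gives maps $\epsilon_i$ to the Hilbert scheme
$\Hilb_d$ of $d$ points of $\C^2$. The $T$-fixed loci are proper, and all
integrals are equivariant residues \cite{gp}.

\subsubsection{Fock space}
Let $\cF_d=H_T^*(\Hilb_d,\Q)$, with scalars extended when necessary. The Nakajima
operators \cite{nak}, with $[\alpha_k,\alpha_l]=k\,\delta_{k+l}$, generate
$\cF=\bigoplus\cF_d$ from the vacuum $v_\emptyset$. The vectors
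$$|\mu\rangle=\frac1{\zz(\mu)}\prod_i\alpha_{-\mu_i}\,v_\emptyset\,,\qquad
\zz(\mu)=|\Aut(\mu)|\prod_i\mu_i\,,$$
form a basis, in which the intersection form is
\begin{equation}\label{form}
\langle\mu|\nu\rangle=
\frac{(-1)^{|\mu|-\ell(\mu)}}{(t_1t_2)^{\ell(\mu)}\,\zz(\mu)}\,\delta_{\mu\nu}\,.
\end{equation}
The unit of $\cF_d$ is $\one=|1^d\rangle$, and $d\,|(d)\rangle$ is the class of the
locus of subschemes supported at a single point.

Let $D=-|2,1^{d-2}\rangle$ be the first Chern class of the tautological bundle,
with $D=0$ for $d\le1$. By Lehn's formula \cite{lehn} in its equivariant form,
see \cite[Section 14.2]{mo}, cup product with $D$ is the operator
\begin{equation}\label{lehn}
\bD=-\hbar\sum_{k>0}\frac{k-1}2\,\alpha_{-k}\alpha_k+\frac12\sum_{k,l>0}
\Big[t_1t_2\,\alpha_{-k}\alpha_{-l}\alpha_{k+l}-\alpha_{-k-l}\alpha_k\alpha_l\Big].
\end{equation}

\subsubsection{Partition functions}
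For partitions $\mu^1,\dots,\mu^r$ of $d$, let
$$\bZ(N/S)_{d,\mu^1,\dots,\mu^r}=\sum_nq^n\int_{[I_n(N/S,d)]^{vir}}
\prod_{i=1}^r\epsilon_i^*|\mu^i\rangle\,.$$
Relative conditions weighted by $H_T^*(\C^2)=\Q[t_1,t_2]$ reduce to these by
linearity. The reduced series is $\bZ'_{DT}=\bZ/\bZ(N/S)_0$, and we set
$$\DT(g|k_1,k_2)_{\mu^1,\dots,\mu^r}=q^{-d(1-g)}\,
\bZ'_{DT}(N/S)_{d,\mu^1,\dots,\mu^r}\,.$$
The geometries with $g=0$ and $r=1,2,3$ are the \emph{cap}, the \emph{tube}, and
the \emph{pair of pants}. Their level is $(0,0)$ unless another is named.

\subsubsection{Descendents}
For a point $p\in C$ different from the $p_i$, let
$$\tau_k=\mathrm{ch}_k\,R\Gamma\big(\cO_Z\otimes^L\cO_{N_p}\big)
\ \in H^{2k}_T(I_n(N/S,d))\,.$$
The tube with one insertion of $\tau_1$ defines a degree preserving operator
$\bA$ on $\cF$,
$$\langle\mu|\bA|\nu\rangle=\sum_nq^{n-d}\int_{[I_n(N/S,d)]^{vir}}
\tau_1\cdot\epsilon_1^*|\mu\rangle\cdot\epsilon_2^*|\nu\rangle\,.$$

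\subsection{Degeneration}
We use the foundations of the relative theory which are assumed in \cite{op}; see
\cite{lw,mpt} for their development. The obstruction theory over the stack of
expansions is given by $R\mathrm{Hom}(I_Z,I_Z)_0$. The moduli spaces are proper for
projective targets, and the invariants do not change under deformation.

The degeneration formula takes the following form. If $C$ acquires a node,
separating or not, then $q^{-d(1-g)}\bZ$ is obtained from the corresponding series
of the normalization by contracting the two new indices with the inverse of
\eqref{form}. Levels add, and each insertion $\tau_k$ may be placed on either
component. After division by the degree 0 formula, the same rule holds for $\DT$.

\subsection{Localization}\label{loc}
Let a 3-dimensional torus act on $\C^3$ with tangent weights $s,t_1,t_2$. The
coordinate functions have characters
$$z=e^{-s},\qquad x_1=e^{-t_1},\qquad x_2=e^{-t_2}.$$
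Let $\Pi(\lambda)$ be the set of 3-dimensional partitions $\pi$ which consist of the
infinite cylinder over $\lambda$ in the $z$ direction and a finite number $|\pi|$ of
further boxes. The character of $\pi$ is
$$\frac{Q_\lambda}{1-z}+P\,,\qquad Q_\lambda=\sum_{(i,j)\in\lambda}x_1^ix_2^j\,,$$
where $P$ records the further boxes and the coordinates $i,j$ start from 0.
We require the following published facts.

\begin{enumerate}
\item[(V1)] In the localization formula, $\pi$ contributes the factor
$\bw(\pi)=1/e(\bV_\pi)$, where
$$\bV_\pi=P-\frac{\overline P}{x_1x_2z}+\frac{(1-x_1)(1-x_2)}{x_1x_2}
\left(\frac{Q_\lambda\overline P}{z}-\overline{Q}_\lambda P
+\frac{1-z}{z}\,P\overline P\right).$$
The bar inverts the variables, and $\bV_\pi$ has no constant term
\cite[Section 4]{mnop1}.

\item[(V2)] On the Calabi-Yau plane $s+t_1+t_2=0$, the function $\bw(\pi)$ restricts
to $(-1)^{|\pi|}$. For $\cO(-1)\oplus\cO(-1)$ over $\Pp$, the total contribution of
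a torus fixed subscheme restricts on the Calabi-Yau subtorus to $(-1)^{n-d}$
\cite[Sections 3.3 and 4]{mnop1}.

\item[(V3)] Let $M(q)=\prod_{n\ge1}(1-q^n)^{-n}$, and let $h(\square)$ denote the
hook length. By \cite{orv,sagan},
$$\sum_{\pi\in\Pi(\lambda)}q^{|\pi|}=
M(q)\prod_{\square\in\lambda}\frac1{1-q^{h(\square)}}\,.$$

\item[(V4)] By \cite[Theorem 1]{mnop2},
$$\sum_{\pi\in\Pi(\emptyset)}\bw(\pi)\,q^{|\pi|}=
M(-q)^{-\frac{(s+t_1)(s+t_2)(t_1+t_2)}{st_1t_2}}.$$
\end{enumerate}

\subsection{GW/DT correspondence}
The correspondence of \cite{op} has three parts. The first evaluates the series
by which we have divided.

\begin{Theorem}\label{t1}
In degree $0$,
$$\bZ(N/S)_0=M(-q)^{(2g-2+r)\frac{(t_1+t_2)^2}{t_1t_2}-(k_1+k_2)}.$$
\end{Theorem}

The exponent is the residue $\int_Nc_3(T_N[-S]\otimes K_N[S])$. The second part
gives a meaning to the substitution made in the third.

\begin{Theorem}\label{t2}
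Every series $\bZ'_{DT}(N/S)_{d,\mu^1,\dots,\mu^r}$ is the Laurent expansion of an
element of $\Q(t_1,t_2,q)$.
\end{Theorem}

Let $\bZ'_{GW}$ be the series of relative Gromov-Witten residues of \cite{bp}.
Domains may be disconnected, no connected component is contracted, and genus $h$
is weighted by $u^{2h-2}$. Let $\delta=\sum_i(d-\ell(\mu^i))$.

\begin{Theorem}\label{t3}
For $(-q)^{1/2}=e^{iu/2}$,
\begin{multline*}
(-iu)^{d(2-2g+k_1+k_2)-\delta}\ \bZ'_{GW}(N/S)_{d,\mu^1,\dots,\mu^r}=\\
(-q)^{-\frac d2(2-2g+k_1+k_2)}\ \bZ'_{DT}(N/S)_{d,\mu^1,\dots,\mu^r}\,.
\end{multline*}
\end{Theorem}

\subsection{Method}
Degeneration reduces the theory to the operator $\bA$ and the caps of levels
$(0,0)$ and $(-1,0)$. These are found in three steps.
\begin{enumerate}
\item[(i)] A dimension count for the logarithm of the partition function,
together with a vanishing at $\hbar=0$, shows that
$$\bA=\bD+\phi+\hbar\sum_{k>0}a_k(q)\,\alpha_{-k}\alpha_k$$
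for a scalar $\phi$. Each degree brings only one new unknown series. Hence, we
need only the traces of $\bA$, and only to first order in $\hbar$.

\item[(ii)] The trace of $\bA-\bD$ is the value at $s=0$ of
$s\,q\frac d{dq}\log\det\bW$, where $\bW$ is a matrix of 1-legged vertices with
descendents. The expression is polynomial in $s$ and divisible by $\hbar$. To
first order in $\hbar$, we may therefore evaluate at $s=-\hbar$ instead, where the
vertex measure is a sign.

\item[(iii)] The same dimension count applies to the caps. In level $(-1,0)$, it
leaves one unknown series in each degree. The squares of these series are read
from the partition function of $\cO(-1)\oplus\cO(-1)$.
\end{enumerate}
No rubber integral is evaluated. The rubber calculus, the triangularity of the
descendent matrix, the degree 1 vertex, the Jack polynomials, and the comparison
with stable maps to $\Hilb_d$, all of which enter the proof in \cite{op}, are not
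needed. The formulas of \cite{bp} are used only at the end, to recognize the
answer.

\subsection{Quantum cohomology of $\Hilb_d$}
Let $\langle\lambda,\mu,\nu\rangle^{\Hilb_d}$ be the series of equivariant genus 0,
3-point invariants of $\Hilb_d$, with curves of degree $n$ weighted by $q^n$. These
series were computed in \cite{qchs}. Comparing answers, we also recover the last
theorem of \cite{op}.

\begin{Theorem}\label{t4}
For all partitions $\lambda,\mu,\nu$ of $d$, the series
$\DT(0|0,0)_{\lambda,\mu,\nu}$ and $\langle\lambda,\mu,\nu\rangle^{\Hilb_d}$ are equal.
\end{Theorem}

The proofs of Theorems \ref{t1}--\ref{t3} are independent of \cite{qchs}.

\subsection{Earlier work}
No lemma of \cite{op} is assumed below, but several ideas are borrowed. The TQFT
formalism and the reconstruction from one operator are due to \cite{bp} and its
Appendix. The use of a $\mathbf P^2$-bundle to constrain $\bA$, with the
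factorization rule it requires, is from \cite{op}; we shorten the argument by
taking a logarithm. Lemmas \ref{poles} and \ref{divisible} come from
\cite{mnop2,op} and are reproved here. The factorization of the cap into vertex
and rubber terms, and rigidity arguments at $s=\infty$, are standard
\cite{moop,ok,pp}. Eigenvalues are extracted from the vertex in the limit $s\to0$
in work on the Bethe ansatz, see \cite{ao}. The hook identity of Section
\ref{hooks} is due to Bessenrodt \cite{bes} and Bacher and Manivel \cite{bm}.

The closest precedent for step (ii) is the use of the Calabi-Yau specialization to
fix the last unknown series in the vertex, in degree 0 in \cite{mnop2} and in
degree 1 in \cite{op}. The new point is that the idea applies in every degree to
the determinant, and that the determinant is enough.

There are other approaches to parts of the theory. Monavari \cite{mon1,mon2} and
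Schimpf \cite{sch} compute absolute theories of local curves by direct
localization. Schimpf also obtains the spectrum of the tube operators for stable
pairs, but relative conditions require the matrices in the Nakajima basis.
Quantum multiplication on $\Hilb_d$ can be derived from Yangians \cite{mo}, and
curve counts in Hilbert schemes can be related to sheaf counts by quasimap
wall-crossing \cite{nes}. Maulik and Ranganathan \cite{mr} treat toric pairs by
logarithmic degeneration, reducing the cases which are not nef to local curves.

\section{TQFT}

\subsection{Charges}\label{charges}
Let $C=\Pp$ and $k_1,k_2\le0$. For $[Z]\in I_n(N/S,d)$, the direct image
$\mathcal E$ of $\cO_Z$ on the expansion has rank $d$. As a quotient of
$\Sym N^\vee$, it is globally generated. Hence,
\begin{equation}\label{h1}
H^1(\cO_Z)=0\,.
\end{equation}
We call the degree of $\mathcal E$ on a component the \emph{charge} of $Z$ there.
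The charges are nonnegative and have sum $n-d$. A charge vanishes exactly when
$\mathcal E$ is trivial on the component, and then $Z$ is a product $\Pp\times\xi$
there. Stability means that every bubble has positive charge.

Therefore $n\ge d$, and no bubbles occur for $n=d$. In level $(0,0)$, we have
$I_d(N/S,d)=\Hilb_d$. In level $(-1,0)$, every map $L_1^\vee\to\cO^{\oplus d}$ is
zero, so $I_d(N/S,d)$ is the Hilbert scheme of $d$ points of the $L_2$-axis. Both
spaces are nonsingular of the expected dimension.

\subsection{The Frobenius algebra}
The series $q^{-d}\bZ$ of the tube defines an operator on $\cF_d$. By
degeneration, the operator is idempotent. By Section \ref{charges}, it has the
form $1+O(q)$. Hence, it is the identity. In particular, the degree 0 series of the
tube is 1, and $\DT(0|0,0)_{\mu,\nu}=\langle\mu|\nu\rangle$.

Define a product $*$ on $\cF_d$, over the field $\Q(t_1,t_2)((q))$, by
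$$\langle\lambda*\mu|\nu\rangle=\DT(0|0,0)_{\lambda,\mu,\nu}\,.$$
Let $\bc_0,\bc_1,\bc_2$ be the vectors which represent, via \eqref{form}, the
$\DT$ series of the caps of levels $(0,0)$, $(-1,0)$, $(0,-1)$. By degeneration, $*$
is commutative and associative with unit $\bc_0$, and the caps of levels $(1,0)$
and $(0,1)$ are inverse to $\bc_1$ and $\bc_2$. Cutting $C$ into pairs of pants and
caps gives
\begin{equation}\label{tqft}
\DT(g|k_1,k_2)_{\mu^1,\dots,\mu^r}=\big\langle\bc_0\,\big|\,
\mathsf H^{g}*\bc_1^{-k_1}*\bc_2^{-k_2}*\mu^1*\dots*\mu^r\big\rangle\,,
\end{equation}
where $\mathsf H=\sum_\mu\mu*\mu/\langle\mu|\mu\rangle$ and powers are taken with
respect to $*$.

\subsection{Proof of Theorem \ref{t1}}
The same cutting, applied to the unreduced series of degree 0, yields
$$\bZ(N/S)_0=B_0^{\,2-2g-r}B_1^{k_1}B_2^{k_2}$$
for three series $B_i=1+O(q)$, where $B_0$ is the series of the cap. These are
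determined by the cases $g=r=0$. Then $N$ is toric, and the exponent in (V4) is
the contribution of a fixed point to $\int_Nc_3(T_N\otimes K_N)$. Hence,
$\bZ(N)_0$ is $M(-q)$ raised to the power
$$\int_Nc_3(T_N\otimes K_N)=-\frac{2\hbar^2}{t_1t_2}-(k_1+k_2)\,.$$
We find $B_0=M(-q)^{-\hbar^2/(t_1t_2)}$ and $B_1=B_2=M(-q)^{-1}$. \qed

\section{Vanishing}

\subsection{Summary}
Let $\Lambda\subset\Q(t_1,t_2)$ be the local ring of functions with no pole along
$\hbar=0$. The $T$-fixed points of $\Hilb_d$ are indexed by partitions $\lambda$.
Let $e_\lambda$ be the class which restricts to 1 at $\lambda$ and to 0 at the other
fixed points. Modulo $\hbar$, the tangent weights at $\lambda$ are
$\pm h(\square)\,t_1$, so they are units of $\Lambda$. Hence, $\{e_\lambda\}$ and
$\{|\mu\rangle\}$ are bases of the same $\Lambda$-module, on which \eqref{form} is
perfect. Congruences modulo $\hbar$ may be read in either basis.

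Consider the cap $\Pp\times\C^2$ relative to the fiber over $\infty$. Let
$\mathbf T=\C^*\times T$, where $\C^*$ acts on $\Pp$ with tangent weight $s$ at
$0$. The classes $\tau_k$ are made $\mathbf T$-equivariant by taking $p=0$. For
$f\in\Lambda[\tau_1,\tau_2,\dots]$ and $d\ge0$, define a vector $\bK(f)$ by the
$\mathbf T$-equivariant integrals
$$\langle\bK(f)|\mu\rangle=\sum_nq^{n-d}\int_{[I_n(N/S,d)]^{vir}}
f\cdot\epsilon^*|\mu\rangle\,.$$
Let $f(\lambda)\in\Lambda$ be the value of $f$ on the cylinder over $\lambda$. In
particular, $\bD e_\lambda=\tau_1(\lambda)\,e_\lambda$.

\begin{Proposition}\label{van}
The coordinates of $\bK(f)$ lie in $\Lambda[s][[q]]$, the matrix elements of $\bA$
lie in $\Lambda[[q]]$, and
$$\bK(f)\equiv\sum_{|\lambda|=d}f(\lambda)\,e_\lambda\,,\qquad
\bA\equiv\bD\pmod\hbar\,.$$
\end{Proposition}

\subsection{Poles}

\begin{Lemma}\label{poles}
The coordinates of $\bK(f)$ lie in $\Lambda[s][[q]]$.
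\end{Lemma}

\begin{proof}
By \eqref{h1}, the direct images of the sheaves $\cO_Z$ on $\C^2$ form a flat family
of sheaves of length $n$. Their supports define an equivariant map
$$I_n(N/S,d)\to\Sym^n\C^2\,.$$
The map is proper, being a base change of the corresponding map for
$\Pp\times\mathbf P^2$. We may therefore push the integrand forward. The rational
equivariant Borel-Moore homology of $\Sym^n\C^2$ is generated over $\Q[s,t_1,t_2]$
by the fundamental class, whose integral is $1/(n!\,(t_1t_2)^n)\in\Lambda$.
\end{proof}

\subsection{Vertex measure}

\begin{Lemma}\label{divisible}
If $\pi\in\Pi(\lambda)$ and $|\pi|>0$, the expansion of $\bw(\pi)$ at $s=\infty$ lies
in $\hbar\,\Lambda((s^{-1}))$.
\end{Lemma}

\begin{proof}
Every torus weight which is not proportional to $\hbar$ is a unit of
$\Lambda((s^{-1}))$. Hence, $\bw(\pi)$ is a unit times $\hbar^{-m}$, where $m$ is the
constant term of $\bV_\pi$ after the substitution $x_1=x$, $x_2=x^{-1}$. We must
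show $m<0$.

Let $\ct$ denote the constant term, and give Laurent polynomials in $x$ the
Euclidean product $(a,b)=\ct(a\overline b)$. The coefficients of $Q_\nu$ are the
lengths of the diagonals of the partition $\nu$. They rise to the main diagonal and
then fall, in steps of 0 or 1. Therefore,
\begin{equation}\label{diag}
\|(1-x)Q_\nu\|^2=2\ct Q_\nu\,.
\end{equation}
Write $P=\sum_{k\ge0}P_kz^k$, and let $b=(1-x)Q_\lambda$ and $b_k=(1-x)P_k$. By
(V1),
$$m=\ct P_0-(b,b_0)+\sum_{k\ge0}(b_{k+1},b_k)-\sum_{k\ge0}\|b_k\|^2\,.$$
Both $Q_\lambda$ and $Q_\lambda+P_0$ are characters of partitions, so \eqref{diag}
gives $\ct P_0=(b,b_0)+\frac12\|b_0\|^2$. Hence,
$$m=-\frac12\sum_{k\ge0}\|b_k-b_{k+1}\|^2\,.$$
Since $b_0\ne0$ and $b_k=0$ for large $k$, we have $m<0$.
\end{proof}

\subsection{Localization of the cap}
A $\mathbf T$-fixed subscheme of the cap is given on the rigid component by a
partition $\pi\in\Pi(\lambda)$ placed over $0$. The complex defining $\tau_k$ has
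character $Q_\lambda+(1-z)P$ there. The value $f(\pi)$ of $f$ therefore lies in
$\Lambda[s]$, and
\begin{equation}\label{values}
f(\pi)\equiv f(\lambda)\pmod s\,,\qquad \tau_1(\pi)=\tau_1(\lambda)+s|\pi|\,.
\end{equation}
The virtual localization formula takes the usual form \cite{gp,mnop2,moop},
\begin{equation}\label{caploc}
\bK(f)=\sum_{|\lambda|=d}\bW_\lambda(f)\,\bR_\lambda\,,\qquad
\bW_\lambda(f)=\sum_{\pi\in\Pi(\lambda)}q^{|\pi|}\,\bw(\pi)\,f(\pi)\,.
\end{equation}
The vector $\bR_\lambda$ collects the factors from the edge and from $\infty$, and
does not depend on $f$. Targets without bubbles contribute $e_\lambda$ to
$\bR_\lambda$. The others contribute positive powers of $q$ times $T$-equivariant
rubber integrals. In these, $s$ occurs only in the factor $1/(-s-\psi)$ for
smoothing the node at $\infty$, where $\psi$ is the cotangent line class on the
rubber side. All we need is the consequence
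\begin{equation}\label{rubber}
\bR_\lambda=e_\lambda+O(q)\,,\qquad\bR_\lambda=e_\lambda+O(s^{-1})\,.
\end{equation}

Modulo $\hbar$, we have $k!\,\tau_k(\lambda)\equiv t_1^k\sum_{(i,j)\in\lambda}(j-i)^k$.
These power sums determine the lengths of the diagonals, and hence $\lambda$. So,
for $\nu\ne\lambda$, some $\tau_k(\lambda)-\tau_k(\nu)$ is a unit of $\Lambda$. By
Lagrange interpolation, there exist $f_\lambda\in\Lambda[\tau_1,\tau_2,\dots]$
satisfying
$$f_\lambda(\nu)=\delta_{\lambda\nu}\,.$$
Define four operators on $\cF_d$ by
$$\bK e_\lambda=\bK(f_\lambda)\,,\quad \bK'e_\lambda=\bK(\tau_1f_\lambda)\,,\quad
\bR e_\lambda=\bR_\lambda\,,\quad \bW e_\lambda=\sum_\nu\bW_\nu(f_\lambda)\,e_\nu\,.$$
The operators $\bK$, $\bR$, and $\bW$ have the form $1+O(q)$ and are invertible. By
\eqref{values} and \eqref{caploc},
\begin{equation}\label{factor}
\bK=\bR\,\bW\,,\qquad\bK'=\bR\left(\bD\,\bW+s\,q\frac{d\bW}{dq}\right).
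\end{equation}
At $s=0$, we may degenerate the cap to a cap carrying $f_\lambda$ and a tube carrying
$\tau_1$. We obtain
\begin{equation}\label{AK}
\bA=\bK'\,\bK^{-1}\big|_{s=0}\,.
\end{equation}

\subsection{Proof of Proposition \ref{van}}
The assertions about coefficients follow from Lemma \ref{poles} and \eqref{AK}. By
Lemma \ref{divisible},
$$\bW_\lambda(f)\equiv f(\lambda)\pmod\hbar$$
in $\Lambda((s^{-1}))[[q]]$. In particular, $\bW\equiv1$. Hence, $\bR=\bK\bW^{-1}$ has
entries in the same ring, and $\bR\equiv\bK$. But $\bK$ contains no negative powers
of $s$, while $\bR-1$ contains only negative powers by \eqref{rubber}. We conclude
$\bR\equiv1$.

The first congruence now follows from \eqref{caploc}. It gives $\bK\equiv1$ and
$\bK'\equiv\bD$, and the second follows from \eqref{AK}. \qed

\section{Additivity}

\subsection{Summary}
A single dimension count constrains the tube and both caps.

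\begin{Proposition}\label{add}
There exist series $a_k,c_k\in\Q[[q]]$ and $\phi\in\Lambda[[q]]$, independent of $d$,
for which
\begin{enumerate}
\item[(i)] $\displaystyle\bA=\bD+\phi+\hbar\sum_{k>0}a_k\,\alpha_{-k}\alpha_k$\,,
\item[(ii)] $\bc_0=\one$\,,
\item[(iii)] $\displaystyle\DT(0|-1,0)_\mu=
\frac1{\zz(\mu)\,t_2^{\ell(\mu)}}\prod_ic_{\mu_i}$\,.
\end{enumerate}
\end{Proposition}

Throughout the Section, $C=\Pp$, the level is $(0,0)$ or $(-1,0)$, and $r$ is 1 or
2. For variables $y_1,y_2,\dots$, let $y_\mu=\prod y_{\mu_i}$ and
$$E(y)=\sum_\mu y_\mu|\mu\rangle=
\exp\Big(\sum_{k>0}\frac{y_k\,\alpha_{-k}}k\Big)v_\emptyset\,.$$
Let $\varepsilon^2=0$, and consider the series
\begin{equation}\label{gen}
\cZ=\sum_{d,n}q^{n-d}\int_{[I_n(N/S,d)]^{vir}}(1+\varepsilon\tau_1)\cdot
\epsilon_1^*E(y)\cdot\epsilon_2^*E(w)\,,
\end{equation}
where the last factor is omitted if $r=1$. The constant term of $\cZ$ is 1.

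\subsection{Factorization}
Let $\overline N=\mathbf P(N\oplus\cO)$ be the bundle of lines. There are three
$T$-fixed sections: the zero section $C_0$ of $N$, and $C_j=\mathbf P(L_j)$ for
$j=1,2$. The standard chart $N^j$ around $C_j$ is again a sum of two line bundles,
and $N^0=N$.

We consider only the curve classes $d[C_0]$. The bundle $\cO_{\overline N}(1)$ is
globally generated. It has degree 0 on $C_0$, degree $-k_j$ on $C_j$, and positive
degree on curves in the fibers. Hence, a $T$-fixed point of the relative moduli
space of $\overline N$ is a disjoint union
$$Z^0\sqcup Z^1\sqcup Z^2\,,$$
with $Z^j$ supported over $C_j$. In level $(-1,0)$, the part $Z^1$ must have degree
0. Let $\cZ^j$ be the series \eqref{gen} of $N^j$, restricted to degree 0 in this
one case.

Let $\gamma$ be an equivariant class on the fiber $\mathbf P^2$ over $p_1$, with
restrictions $\gamma_j$ to the three fixed points. Define $\overline\cZ$ by formula
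\eqref{gen} for $\overline N$, where $y_k\alpha_{-k}$ is replaced by the Nakajima
operator $y_k\,\alpha_{-k}(1)+y'_k\,\alpha_{-k}(\gamma)$ of $\mathbf P^2$, and
$w_k\alpha_{-k}$ by $w_k\,\alpha_{-k}(1)$.

\begin{Lemma}\label{prod}
$\displaystyle\overline\cZ=\prod_{j=0}^2\cZ^j(y+\gamma_j\,y',\,w)$.
\end{Lemma}

\begin{proof}
After localization, the Fock space of $\mathbf P^2$ is the tensor product of the
Fock spaces of the charts, and $\alpha_{-k}(\gamma)=\sum_j\gamma_j\,\alpha^j_{-k}$.
The class $\tau_1$ is additive on disjoint unions. So the integrand factors as
stated.

The complex $R\mathcal Hom(I_Z,I_Z)_0$ is supported on $Z$. The residue for
$\overline N$ therefore equals the residue on the moduli space $I$ of stable triples
$(Z^0,Z^1,Z^2)$ in the three charts over a \emph{common} expansion. We must
compare $I$ with the product of the three moduli spaces $I^j$.

Let $\mathfrak T_m$ be the stack of expansions whose components are labeled by
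vectors in $\Z_{\ge0}^m$, nonzero on each bubble. Labels add when nodes are smoothed,
as in \cite{lw}. The stack $\mathfrak T_m$ is \'etale over the stack of expansions.
For a fixed total label, it is nonsingular, and the unexpanded curve is a dense open
point. Recording charges, and contracting for each $j$ the bubbles on which the
$j$th charge vanishes, we obtain a square
$$\begin{array}{ccc}
I&\longrightarrow&I^0\times I^1\times I^2\\
\downarrow&&\downarrow\\
\mathfrak T_3&\stackrel{\kappa}{\longrightarrow}&
\mathfrak T_1\times\mathfrak T_1\times\mathfrak T_1\,.
\end{array}$$

The square is cartesian. Indeed, near a node, a relative point, or a bubble of
charge 0, a family $Z^j$ is a map from the expansion to a Hilbert scheme of points.
The map is constant on the bubbles of charge 0 by Section \ref{charges}, and so
descends uniquely to their contraction. Conversely, such maps can be pulled back.

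The map $\kappa$ is proper and birational. For each relative point, in the
coordinates given by the smoothing parameters of the nodes, $\kappa$ is the toric
modification which subdivides the cone
$$\prod_j\big\{0\le v^j_1\le\dots\le v^j_{m_j}\big\}$$
according to the orderings of all the $v^j_i$. Here, $m_j$ is the number of bubbles
in the $j$th chain.

Finally, the relative obstruction theory
$\bigoplus_jR\mathrm{Hom}(I_{Z^j},I_{Z^j})_0$ of $I$ is pulled back from the product,
since a contraction of bubbles has derived direct image $\cO$. Costello's formula
\cite{cos}, as corrected in \cite[Theorem 1.1]{hw}, states that under a proper
birational base change, with the obstruction theory pulled back, the virtual class
pushes forward to the virtual class. The formula holds equivariantly by applying it
to finite dimensional approximations of the Borel construction. The integrand is
pulled back from the product, so the Lemma follows.
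\end{proof}

\subsection{Connected series}

\begin{Lemma}\label{conn}
The coefficients of $\log\cZ$ in degrees $d>0$ become polynomials in $t_1,t_2$ after
multiplication by $t_1t_2$ in level $(0,0)$, and by $t_2$ in level $(-1,0)$.
\end{Lemma}

\begin{proof}
Since $\overline N$ is projective, $\log\overline\cZ$ has polynomial coefficients.
By Lemma \ref{prod}, so does
$$\frac{\partial\log\overline\cZ}{\partial y'_k}\Big|_{y'=0}=
\sum_j\gamma_j\,\frac{\partial\log\cZ^j}{\partial y_k}\,.$$
In level $(0,0)$, let $\gamma$ be the class of the point on $C_0$. Then
$\gamma_0=t_1t_2$ and $\gamma_1=\gamma_2=0$. In level $(-1,0)$, let $\gamma$ be the
class of the line joining $C_0$ and $C_1$. Then $\gamma_0=t_2$ and $\gamma_2=0$, while
$\cZ^1$ does not involve $y$. In both cases, only the term $j=0$ remains.
\end{proof}

\subsection{Proof of Proposition \ref{add}}
The class $|\mu\rangle$ has complex degree $|\mu|-\ell(\mu)$. Subtracting the virtual
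dimension, we find the degrees in $t_1,t_2$ of the coefficients of $\cZ$:
$$\begin{array}{l|c|c}
&\text{monomial}&\text{degree}\\ \hline
\text{tube}&\varepsilon\,y_\mu w_\nu&1-\ell(\mu)-\ell(\nu)\\
\text{cap of level }(0,0)&y_\mu&-|\mu|-\ell(\mu)\\
\text{cap of level }(-1,0)&y_\mu&-\ell(\mu)
\end{array}$$
The degree is additive in the monomial, so the table applies to $\log\cZ$ as well.
By Lemma \ref{conn}, a nonzero coefficient of $\log\cZ$ with $d>0$ has degree at least
$-2$ in the first two rows and at least $-1$ in the third.

(i) The coefficient of $\varepsilon$ in the logarithm of the tube is
\begin{equation}\label{symbol}
\frac{\langle E(y)|\bA|E(w)\rangle}{\langle E(y)|E(w)\rangle}\,.
\end{equation}
Expand $\bA$ in normally ordered monomials,
$$\bA=\sum_{|\mu|=|\nu|}A_{\mu\nu}\prod_i\alpha_{-\mu_i}\prod_j\alpha_{\nu_j}\,.$$
We have $\alpha_kE(w)=w_kE(w)$, and the adjoint of $\alpha_{-k}$ is
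$(-1)^{k-1}\alpha_k/(t_1t_2)$. Hence, the coefficient of $y_\mu w_\nu$ in
\eqref{symbol} is $\pm(t_1t_2)^{-\ell(\mu)}A_{\mu\nu}$. For $\mu\ne\emptyset$, we
conclude that the $q$ coefficients of
$$(t_1t_2)^{1-\ell(\mu)}A_{\mu\nu}$$
are polynomials of degree $3-\ell(\mu)-\ell(\nu)$. By Section \ref{charges},
$\bA|_{q=0}=\bD$. By Proposition \ref{van}, the coefficients of positive powers of
$q$ are divisible by $\hbar$. They therefore vanish unless $\ell(\mu)=\ell(\nu)=1$, in
which case they are rational multiples of $\hbar$. We obtain (i), with
$\phi=A_{\emptyset\emptyset}$.

(ii) In positive degree, only $\mu=(1)$ survives in the logarithm. Hence,
$\bc_0=\rho^d\,\one$ for a series $\rho\in\Q[[q]]$. The vector $\bc_0$ is the ratio
of $\bK(1)|_{s=0}$ in degrees $d$ and 0. By Proposition \ref{van},
$\rho\equiv1$ modulo $\hbar$, so $\rho=1$.

(iii) Only partitions with one part survive. The positive degree part of the
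logarithm has the form $\sum_kc_k\,y_k/(kt_2)$, and we exponentiate. \qed

\section{The operator $\bA$}

\subsection{The trace}
The following formula is the main step of the paper.

\begin{Proposition}\label{trace}
For every $d\ge0$,
$$\tr_{\cF_d}(\bA-\bD)\equiv-\hbar\sum_{|\lambda|=d}q\frac d{dq}
\log\sum_{\pi\in\Pi(\lambda)}(-q)^{|\pi|}\pmod{\hbar^2}\,.$$
\end{Proposition}

\begin{proof}
By \eqref{factor}, the operator $\bR$ cancels from $\bK^{-1}\bK'$, and
\begin{equation}\label{det}
\tr\big(\bK^{-1}\bK'\big)-\tr\bD=s\,q\frac d{dq}\log\det\bW\,.
\end{equation}
By Proposition \ref{van}, the left side equals $\hbar\,\theta(s)$ for a series
$\theta\in\Lambda[s][[q]]$. By \eqref{AK}, the trace of $\bA-\bD$ is
$\hbar\,\theta(0)$. Since the coefficients of $\theta$ are polynomials in $s$,
$$\theta(0)\equiv\theta(-\hbar)\pmod\hbar\,.$$

The equation $s=-\hbar$ defines the Calabi-Yau plane. In each order of $q$,
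\eqref{det} is an identity of rational functions, which we may restrict to the plane
by (V2). After canceling $\hbar$, we find
$$\theta(-\hbar)=-q\frac d{dq}\log\det\bW\big|_{s=-\hbar}\,.$$
The entries of the restricted matrix lie in $\Lambda[[q]]$. By (V2) and
\eqref{values}, they are
$$\bW_\nu(f_\lambda)\big|_{s=-\hbar}=\sum_{\pi\in\Pi(\nu)}(-q)^{|\pi|}
f_\lambda(\pi)\big|_{s=-\hbar}\equiv
\delta_{\lambda\nu}\sum_{\pi\in\Pi(\lambda)}(-q)^{|\pi|}\pmod\hbar\,.$$
The matrix is diagonal modulo $\hbar$, and the Proposition follows.
\end{proof}

\subsection{Hooks}\label{hooks}
Let $H_k(d)$ be the total number of squares of hook length $k$ in all the partitions
of $d$. We need the identity
\begin{equation}\label{hook}
\tr_{\cF_d}(\alpha_{-k}\alpha_k)=H_k(d)
\end{equation}
of \cite{bm,bes}. To see it, identify $\cF$ with the ring of symmetric functions, so
that $\alpha_{-k}$ is multiplication by the $k$th power sum. By the
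Murnaghan-Nakayama rule \cite{mac}, the diagonal entry of $\alpha_{-k}\alpha_k$ at
the Schur function $s_\lambda$ is the number of rim hooks of size $k$ which can be
removed from $\lambda$. These correspond to the squares of hook length $k$.

\begin{Proposition}\label{ak}
$\displaystyle a_k=-\frac{k\,(-q)^k}{1-(-q)^k}$\,.
\end{Proposition}

\begin{proof}
Let $\Phi=q\frac d{dq}\log M(-q)$. By Proposition \ref{add}(i), identity
\eqref{hook}, and (V3), Proposition \ref{trace} reads
$$(\phi+\hbar\,\Phi)\dim\cF_d+\hbar\sum_{k=1}^dH_k(d)
\left(a_k+\frac{k\,(-q)^k}{1-(-q)^k}\right)\equiv0\pmod{\hbar^2}\,.$$
The case $d=0$ shows that the first term vanishes modulo $\hbar^2$. The sum over $k$
lies in $\Q[[q]]$, and so is zero. Since $H_d(d)=d$, the result follows by induction
on $d$.
\end{proof}

\section{The level $(0,0)$ theory}

\subsection{The operator $\bM_D$}
Let
\begin{multline}\label{MD}
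\bM_D=\hbar\sum_{k>0}\left(\frac k2\,\frac{(-q)^k+1}{(-q)^k-1}
-\frac12\,\frac{(-q)+1}{(-q)-1}\right)\alpha_{-k}\alpha_k\\
+\frac12\sum_{k,l>0}
\Big[t_1t_2\,\alpha_{-k}\alpha_{-l}\alpha_{k+l}-\alpha_{-k-l}\alpha_k\alpha_l\Big].
\end{multline}
By \eqref{lehn} and Proposition \ref{ak},
$$\bM_D=\bD+\hbar\sum_{k>0}(a_k-a_1)\,\alpha_{-k}\alpha_k\,.$$

\begin{Proposition}\label{mult}
For all $v\in\cF_d$, we have $D*v=\bM_D\,v$.
\end{Proposition}

\begin{proof}
An insertion $\tau_1$ on the pair of pants can be moved by degeneration to a tube
attached at any of the three ends. Hence, $\bA(v*v')=v*\bA v'$. We take $v'$ to be
the unit $\bc_0=\one$. By Proposition \ref{add}(i),
$$\bA\one=D+(\phi+\hbar\,d\,a_1)\,\one\,.$$
So $D*v=(\bA-\phi-\hbar\,d\,a_1)\,v$. Since $\sum_k\alpha_{-k}\alpha_k$ acts on
$\cF_d$ by $d$, the right side is $\bM_D\,v$.
\end{proof}

\subsection{Reconstruction}
Let $\mathbb K=\Q(t_1,t_2,q)$. The next argument is from \cite{bp,qchs}.

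\begin{Lemma}\label{recon}
Over any extension field of $\mathbb K$, there is at most one commutative associative
product on $\cF_d$ with unit $\one$ for which multiplication by $D$ is $\bM_D$. Its
structure constants lie in $\mathbb K$ and do not depend on the extension.
\end{Lemma}

\begin{proof}
At $t_2=0$, the matrix of $\bM_D$ in the basis $|\mu\rangle$ is triangular with
respect to length. The diagonal entries are
$$t_1\Big(\sum_i\mu_i\,a_{\mu_i}-d\,a_1-\sum_i\binom{\mu_i}2\Big).$$
The series $1,a_1,a_2,\dots$ have distinct orders at $q=0$ and are linearly
independent over $\Q$, so the entries are distinct. The characteristic polynomial of
$\bM_D$ therefore has nonzero discriminant, and the minimal polynomial has degree
$\dim\cF_d$.

For any product as in the statement, the powers $D^i=\bM_D^i\one$ with
$0\le i<\dim\cF_d$ are then a basis. The basis is defined over $\mathbb K$, and the
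product of $\bM_D^i\one$ and $\bM_D^j\one$ is $\bM_D^{i+j}\one$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
By \cite[Theorem 1]{qchs}, small quantum multiplication by $D$ on $\Hilb_d$ is the
operator \eqref{MD}. The quantum product has unit $\one$. By Propositions
\ref{add}(ii) and \ref{mult} and Lemma \ref{recon}, it coincides with $*$. Both series
in the Theorem are then equal to $\langle\lambda*\mu|\nu\rangle$. \qed

\section{The cap of level $(-1,0)$}

\subsection{Evaluation}

\begin{Proposition}\label{cap}
We have
\begin{equation}\label{capformula}
\DT(0|-1,0)_\mu=\frac1{\zz(\mu)\,t_2^{\ell(\mu)}}\prod_i\frac1{1-(-q)^{\mu_i}}\,.
\end{equation}
\end{Proposition}

\begin{proof}
We must find the series $c_k$ of Proposition \ref{add}(iii). Exchanging $t_1$ and
$t_2$ gives the cap of level $(0,-1)$. Gluing the two caps, we obtain
\begin{equation}\label{conifold}
\sum_dv^d\,\DT(0|-1,-1)_d=\sum_\mu v^{|\mu|}\,
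\frac{(-1)^{|\mu|-\ell(\mu)}}{\zz(\mu)}\prod_ic_{\mu_i}^2
=\exp\sum_{k>0}\frac{(-1)^{k-1}}k\,c_k^2\,v^k.
\end{equation}

The series does not depend on $t_1,t_2$, so we may compute it for the anti-diagonal
subtorus of $T$. This subtorus has proper fixed loci and lies in the Calabi-Yau
subtorus of the toric 3-fold $\cO(-1)\oplus\cO(-1)$. Hence, (V2) applies. The torus
fixed subschemes are indexed by a partition $\lambda$ of $d$ and
$\pi,\pi'\in\Pi(\lambda)$, and
$$n-d=|\pi|+|\pi'|+\sum_{(i,j)\in\lambda}(i+j)\,.$$
By (V3), the hook formula for $s_\lambda(1,-q,q^2,\dots)$, and the dual Cauchy
identity \cite{mac}, the left side of \eqref{conifold} is
\begin{align*}
\sum_\lambda v^{|\lambda|}\prod_{\square=(i,j)\in\lambda}
\frac{(-q)^{i+j}}{(1-(-q)^{h(\square)})^2}
&=\sum_\lambda v^{|\lambda|}\,(s_\lambda\,s_{\lambda'})(1,-q,q^2,\dots)\\
&=\exp\sum_{k>0}\frac{(-1)^{k-1}}k\,\frac{v^k}{(1-(-q)^k)^2}\,,
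\end{align*}
where $\lambda'$ is the transposed partition. Hence, $c_k=\pm1/(1-(-q)^k)$.

The sign is fixed at $q=0$. By Section \ref{charges}, $c_k(0)$ is the integral of
$k\,t_2\,|(k)\rangle$ over the Hilbert scheme of the $L_2$-axis. The class
$k\,t_2\,|(k)\rangle$ is represented by the locus of subschemes supported at a single
point of the $L_1$-axis. The two loci have dimension $k$ and meet in exactly one
point of the nonsingular $2k$-fold $\Hilb_k$. So $c_k(0)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{recon}, the structure constants of $*$ lie in $\mathbb K$. The vectors
$\bc_0,\bc_1,\bc_2$ are defined over $\mathbb K$ by Propositions \ref{add} and
\ref{cap}. Hence, so are $\mathsf H$ and the inverses of $\bc_1$ and $\bc_2$.
Rationality follows from \eqref{tqft}. \qed

\subsection{Proof of Theorem \ref{t3}}
Embed $\mathbb K$ in $\C(t_1,t_2)((u))$ by $q=-e^{iu}$. The left side of the equation
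of Theorem \ref{t3} is the starred series $\GW^*$ of \cite{bp}. Let
$$\widetilde\GW(g|k_1,k_2)_{\mu^1,\dots,\mu^r}=
(-1)^{d(1-g)}(-q)^{\frac d2(k_1+k_2)}\,\GW^*(g|k_1,k_2)_{\mu^1,\dots,\mu^r}\,.$$
The Theorem asserts $\widetilde\GW=\DT$. In this normalization, the Gromov-Witten
results of \cite{bp} are as follows.
\begin{enumerate}
\item[(a)] The series $\widetilde\GW$ satisfy the degeneration rules for the form
\eqref{form} \cite[Section 3]{bp}. The starred series are glued with the factor
$\zz(\mu)(-t_1t_2)^{\ell(\mu)}$, which the sign $(-1)^{d(1-g)}$ converts to
$1/\langle\mu|\mu\rangle$.
\item[(b)] The tube and the cap of level $(0,0)$ are $\langle\mu|\nu\rangle$ and
$\langle\one|\mu\rangle$ \cite[Lemmas 6.1 and 6.2]{bp}.
\item[(c)] $\widetilde\GW(0|0,0)_{\mu,(2,1^{d-2}),\nu}=-\langle\mu|\bM_D|\nu\rangle$
\cite[Section 6 and Appendix]{bp}.
\item[(d)] The cap of level $(-1,0)$ is the right side of \eqref{capformula}
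\cite[Lemma 6.3]{bp}. Exchanging $t_1$ and $t_2$ gives level $(0,-1)$.
\end{enumerate}
By (a) and (b), the Gromov-Witten pair of pants defines a commutative associative
product with unit $\one$, and formula \eqref{tqft} holds for $\widetilde\GW$. By (c),
Proposition \ref{mult}, and Lemma \ref{recon}, the product has the same structure
constants in $\mathbb K$ as $*$. By (d) and Proposition \ref{cap}, the vectors $\bc_1$
and $\bc_2$ of the two theories agree. The right sides of \eqref{tqft} are therefore
equal for all genera, levels, and relative conditions. \qed

\end{document}
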